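\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\n}{\vec{n}}
\newcommand{\Ar}{\mathring{A}}
\newcommand{\zb}{\bar{z}}
\newcommand{\dv}{\,d\mathrm{vol}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of the second residue bound\\ for minimal Willmore bubbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
N. Marque proved that when a sequence of Willmore immersions blows a simple minimal bubble at a point of multiplicity $\theta+1$, the second residue of the limit is at most $\theta-1$. We give a short proof, which rests on one quaternionic identity and one Sobolev inequality. It yields the stronger bound $\theta/2$, and we show on examples that this bound is optimal.
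\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Phi$ be an immersion of a closed surface $\Sigma$ into $\R^3$, with induced metric $g$. In a conformal chart $z=x+iy$, its conformal factor $\lambda$ and its Gauss map $\n$ are given by
$$|\Phi_x|=|\Phi_y|=e^\lambda,\qquad \n=e^{-2\lambda}\,\Phi_x\times\Phi_y .$$
We write $A$ for the second fundamental form, $H=\frac12\mathrm{Tr}_gA$ for the mean curvature, $\Ar=A-Hg$ for the tracefree part of $A$, and $K$ for the Gauss curvature. With $\nabla$ and $\Delta$ the flat operators of the chart,
\begin{equation}\label{basic}
\Delta\Phi=2He^{2\lambda}\n,\qquad \Delta\lambda=-Ke^{2\lambda},\qquad |\nabla\n|^2=\big(2H^2+|\Ar|^2\big)e^{2\lambda}\ge 2|K|e^{2\lambda}.
\end{equation}
The immersion is called Willmore when it is critical for $W(\Phi)=\int_\Sigma H^2\dv_g$, that is, when
\begin{equation}\label{willmore}
\Delta H+|\Ar|^2e^{2\lambda}H=0 .
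\end{equation}

Sequences of such immersions may fail to be compact. Y. Bernard and T. Rivi\`ere described how this happens (theorems I.2 and I.3 and equality (VIII.8) in \cite{BRquant}). We recall the part of their result which sets up our problem.

\begin{theo}\label{quant}
Let $\Phi_k:\Sigma\to\R^3$ be Willmore immersions with bounded energy, whose conformal classes stay in a compact subset of the moduli space. Up to extraction, reparametrization and conformal transformations of $\R^3\cup\{\infty\}$, the conformal structures converge and $\Phi_k$ converges, smoothly away from finitely many concentration points, to a possibly branched Willmore immersion $\Phi_\infty:\Sigma\to\R^3$ of finite total curvature. At each concentration point, rescalings of $\Phi_k$ converge to finitely many bubbles, and the integral of $|\nabla\n_k|^2$ over the necks joining them vanishes in the limit.
\end{theo}

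One says that a \emph{simple minimal bubble} is blown at a concentration point when there is only one bubble there and it is a minimal surface. Section \ref{setting} spells this out in a chart.

The same authors determined the behavior of $\Phi_\infty$ near a concentration point (theorem 1.8 in \cite{BRsing}). Only the leading terms of their expansion matter here. Throughout, $\D_r$ is the disk of radius $r$ centered at $0$, and $\D=\D_1$.

\begin{theo}\label{expansion}
Let $\Phi\in (W^{2,2}\cap W^{1,\infty})(\D)$ be a smooth conformal Willmore immersion of $\D\setminus\{0\}$ with $\nabla\n\in L^2(\D)$. There is an integer $\theta\ge0$ such that, as $z\to0$,
\begin{equation}\label{deftheta}
\lambda=\theta\ln|z|+O(1).
\end{equation}
Moreover either $H=O(\ln|z|)$, or there are an integer $1\le\alpha\le\theta$ and $\vec E\in\C^3\setminus\{0\}$ such that
\begin{equation}\label{defalpha}
H\n=\Re\big(\vec E z^{-\alpha}\big)+o\big(|z|^{-\alpha}\big).
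\end{equation}
\end{theo}

The number $\theta+1$ is the \emph{multiplicity} of the point and $\alpha$ is its \emph{second residue}. In the first alternative we set $\alpha=0$. (In \cite{Mbubbling} negative values are then allowed, which can only help in proving an upper bound.)

In \cite{Mbubbling}, N. Marque showed by an example that simple minimal bubbles do occur. His main theorem (theorem 1.5 there) is that they force $\alpha\le\theta-1$. The proof combines the $\varepsilon$-regularity theorem of \cite{Meps}, a Harnack inequality for the conformal factor across the neck, weighted Calder\'on--Zygmund expansions, and a computation with the Weierstrass data of the bubble. A. Michelat and T. Rivi\`ere study the same inequality for general bubbles and codimension in the preprint \cite{MR}, through Lorentz space estimates in the necks. Some restriction on the bubbles is nonetheless needed: Y. Bernard, P. Laurain and N. Marque obtain an inverted Enneper surface, for which $\alpha=\theta=2$, as a limit of Willmore spheres, with a round sphere among the bubbles (section 2.6 of \cite{BLM}).

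We prove N. Marque's theorem without any of these tools, and in a stronger form.

\begin{theo}\label{main}
Let $\Phi_k$ be as in theorem \ref{quant}, and let $p$ be a concentration point of multiplicity $\theta+1$ on which a simple minimal bubble is blown. Then $\theta\ge1$, and the second residue of $\Phi_\infty$ at $p$ satisfies
$$\alpha\le\frac\theta2 .$$
In particular $\alpha\le\theta-1$.
\end{theo}

The bound $\alpha\le\theta/2$ uses only the fact that no Willmore energy concentrates at $p$, so it holds for any tree of minimal bubbles. We thus recover corollary 1.1 of \cite{Mbubbling}.

\begin{cor}\label{chen}
In theorem \ref{quant}, the limit $\Phi_\infty$ cannot be an inverted Chen--Gackstatter torus with only minimal bubbles at its branch point.
\end{cor}

This is the ingredient which \cite{Mbubbling} adds to the work of P. Laurain and T. Rivi\`ere \cite{LR} in its study of tori of energy at most $12\pi$. We do not revisit that application.

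Since $\theta$ is always even (lemma C.1 in \cite{LR}), the next result shows that theorem \ref{main} is optimal for every multiplicity. The case $d=1$ is the degeneration found in \cite{Mbubbling}.

\begin{theo}\label{sharp}
For each integer $d\ge1$ there is a sequence of Willmore immersions of $\s^2$, of energy $8\pi(d+1)$, which blows a simple minimal bubble at a point where $\theta=2d$ and $\alpha=d$.
\end{theo}

The idea behind theorem \ref{main} is to view $H$ as the real part of a quaternion-valued function $G$, and to apply a $\bar\partial$ estimate to $G\,d\Phi\,\bar G$. This form controls $H^2e^\lambda$, which has size $|z|^{\theta-2\alpha}$ on the limit surface. The ingredients are known. The imaginary part of $G$ is half the potential $\vec L$ of T. Rivi\`ere's conservation law \cite{R}. Up to conventions, $G$ is the one-step B\"acklund transform of F. Burstall, D. Ferus, K. Leschke, F. Pedit and U. Pinkall (section 9.1 of \cite{BFLPP}). Passing from $d\Phi$ to $G\,d\Phi\,\bar G$ is a spin transformation in the sense of G. Kamberov, F. Pedit and U. Pinkall \cite{KPP}. The idea of assuming only $He^\lambda$, and not $\nabla\n$, to be small in $L^2$ is N. Marque's \cite{Meps}. Our contribution is to notice that this spin transform detects the second residue.

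Section \ref{setting} reads the hypotheses in a conformal chart, and section \ref{control} contains the estimate. Section \ref{limit} proves theorem \ref{main} and its corollary. The examples are built in section \ref{examples}, on which nothing else depends. Two classical computations are included in the appendix.

\section{The setting in conformal charts}\label{setting}

Take conformal charts for the $\Phi_k$, centered on the bubble and converging to a conformal chart for $\Phi_\infty$ centered at $p$. We obtain conformal Willmore immersions $\Phi_k:\D\to\R^3$. To say that a simple minimal bubble is blown at $p$ is to say that the following hold; this is also the meaning of the term in section 3 of \cite{Mbubbling}.
\begin{enumerate}
\item\label{h1} $\Phi_k\to\Phi_\infty$ in $C^\infty_{\mathrm{loc}}(\D\setminus\{0\})$, and $\Phi_\infty$ is as in theorem \ref{expansion}.
\item\label{h2} There are $\varepsilon_k\to0$ and $c_k>0$ such that $\big(\Phi_k(\varepsilon_k\,\cdot)-\Phi_k(0)\big)/c_k$ converges in $C^\infty_{\mathrm{loc}}(\C)$ to a non-planar minimal immersion $\Psi$.
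\item\label{h3} $\displaystyle\lim_{r\to0}\limsup_{k\to\infty}\int_{\D_r\setminus\D_{\varepsilon_k/r}}|\nabla\n_k|^2\,dx\,dy=0$.
\end{enumerate}
The bubble enters the proof only through the next lemma.

\begin{lem}\label{reduction}
Under hypotheses \ref{h1}--\ref{h3}, we have $\theta\ge1$ and
\begin{equation}\label{noconc}
\lim_{r\to0}\limsup_{k\to\infty}\int_{\D_r}H_k^2e^{2\lambda_k}\,dx\,dy=0 .
\end{equation}
\end{lem}

\begin{proof}
Split $\D_r$ into $\D_{\varepsilon_k/r}$ and the neck. On the first part, by scale invariance, the integrals of $H_k^2e^{2\lambda_k}$ and $K_ke^{2\lambda_k}$ converge to the corresponding integrals for $\Psi$ on $\D_{1/r}$. On the neck both integrands are bounded by $|\nabla\n_k|^2$, thanks to \eqref{basic}. Since $H_\Psi=0$, this gives \eqref{noconc}.

Let $\Lambda(r)$ be the mean of $\lambda_\infty$ on $\partial\D_r$. By \eqref{basic} and the same splitting,
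$$2\pi r\Lambda'(r)=\lim_{k\to\infty}\int_{\partial\D_r}\partial_r\lambda_k=-\lim_{k\to\infty}\int_{\D_r}K_ke^{2\lambda_k}\,dx\,dy=\int_{\D_{1/r}}|K_\Psi|\dv_\Psi+o(1)$$
as $r\to0$. As $\Psi$ is not planar, $r\Lambda'(r)$ is bounded below by a positive constant for small $r$. Hence $\Lambda(r)\to-\infty$, and \eqref{deftheta} gives $\theta\ge1$.
\end{proof}

\section{Controlling the mean curvature}\label{control}

\subsection{A differential inequality}

Let $\Phi:\D\to\R^3$ be a conformal Willmore immersion, and set
$$a=\n_x+H\Phi_x,\qquad b=\n_y+H\Phi_y .$$
Equation \eqref{willmore} can be written in divergence form (see \cite{R}, or appendix \ref{appdiv} for the verification):
\begin{equation}\label{div}
\partial_x\big(H_x\n-Ha\big)+\partial_y\big(H_y\n-Hb\big)=0 .
\end{equation}
As $\D$ is simply connected, there is a map $L:\D\to\R^3$, unique up to a constant, with
\begin{equation}\label{defL}
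L_x=-H_y\n+Hb,\qquad L_y=H_x\n-Ha .
\end{equation}

\begin{lem}\label{key}
For any such $L$ there is a smooth map $F:\D\to\C^3$ such that
$$|F|=\sqrt2\,\big(H^2+|L|^2\big)e^\lambda\qquad\text{and}\qquad |F_{\zb}|\le|H|e^\lambda\,|F| .$$
\end{lem}

\begin{proof}
Identify $\R^3$ with the imaginary quaternions, so that $uv=-\langle u,v\rangle+u\times v$. Then
$$\n^{\,2}=-1,\qquad \n\,\Phi_x=-\Phi_x\n=\Phi_y,\qquad \n\,\Phi_y=-\Phi_y\n=-\Phi_x .$$
Since $\Ar$ is symmetric and tracefree, $a=-\sigma\Phi_x-\tau\Phi_y$ and $b=-\tau\Phi_x+\sigma\Phi_y$ for some real functions $\sigma,\tau$. Hence $b\,\n=-a$. By \eqref{defL}, the quaternion-valued function $G=H+L$ therefore satisfies
$$G_x\n=\big(H_x-H_y\n+Hb\big)\n=H_x\n+H_y-Ha=G_y .$$
It follows that
\begin{equation}\label{cancel}
\begin{aligned}
G_x\Phi_x+G_y\Phi_y&=G_x\big(\Phi_x+\n\,\Phi_y\big)=0,\\
G_x\Phi_y-G_y\Phi_x&=G_x\big(\Phi_y-\n\,\Phi_x\big)=0 .
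\end{aligned}
\end{equation}
Taking quaternionic conjugates gives $\Phi_x\bar G_x+\Phi_y\bar G_y=0$ and $\Phi_y\bar G_x-\Phi_x\bar G_y=0$.

Now consider the $\R^3$-valued maps
$$X=G\,\Phi_x\bar G,\qquad Y=G\,\Phi_y\bar G .$$
In $X_x+Y_y$ and $X_y-Y_x$, the terms containing a derivative of $G$ or $\bar G$ cancel, by \eqref{cancel} and its conjugate. What remains is
$$X_x+Y_y=G\,(\Delta\Phi)\,\bar G=2He^{2\lambda}\,G\,\n\,\bar G,\qquad X_y-Y_x=0 .$$
Let $F=X-iY$, where $i$ is the complex unit of $\C^3$ and not a quaternion. Then $|F|=\sqrt2\,|G|^2e^\lambda$, and
$$F_{\zb}=\tfrac12(X_x+Y_y)+\tfrac i2(X_y-Y_x)=He^{2\lambda}\,G\,\n\,\bar G$$
has modulus $|H|e^{2\lambda}|G|^2\le|H|e^\lambda|F|$.
\end{proof}

\subsection{An integral estimate}

Every $u\in C^\infty_c(\C,\C^3)$ satisfies $u=\frac1{\pi z}*u_{\zb}$. The Hardy--Littlewood--Sobolev inequality (chapter V, theorem 1 in \cite{Stein}) thus provides a universal constant $C_0$ with
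\begin{equation}\label{sobolev}
\|u\|_{L^4}\le C_0\|u_{\zb}\|_{L^{4/3}} .
\end{equation}

\begin{theo}\label{estimate}
Let $\Phi_k:\D\to\R^3$ be conformal Willmore immersions which converge in $C^\infty_{\mathrm{loc}}(\D\setminus\{0\})$ to an immersion $\Phi_\infty$ of $\D\setminus\{0\}$. If $\|H_ke^{\lambda_k}\|_{L^2(\D)}\le\frac1{2C_0}$ for all $k$, then
$$H_\infty^2e^{\lambda_\infty}\in L^4(\D_{1/2}).$$
\end{theo}

\begin{proof}
Normalize $L_k$ by $L_k(\frac12)=0$, and let $F_k$ be given by lemma \ref{key}. On the annulus $\{\frac12\le|z|\le\frac34\}$ the immersions converge smoothly, so $H_k$, $e^{\lambda_k}$ and, by \eqref{defL}, $\nabla L_k$ are uniformly bounded there. Hence so are $L_k$ and $F_k$.

Take $\eta\in C^\infty_c(\D_{3/4})$ equal to $1$ on $\D_{1/2}$. By \eqref{sobolev}, lemma \ref{key} and H\"older's inequality,
$$\|\eta F_k\|_{L^4}\le C_0\|\eta_{\zb}F_k\|_{L^{4/3}}+C_0\|H_ke^{\lambda_k}\|_{L^2(\D)}\|\eta F_k\|_{L^4}\le C+\tfrac12\|\eta F_k\|_{L^4}.$$
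The constant $C$ is independent of $k$, because $\eta_{\zb}$ is supported in the annulus. Thus $F_k$ is bounded in $L^4(\D_{1/2})$. Since $H_k^2e^{\lambda_k}\le|F_k|$, Fatou's lemma gives the result.
\end{proof}

\begin{remark}
By \eqref{cancel} the form $G\,d\Phi$ is also closed. Its real and imaginary parts are, up to constant factors, the differentials of the quantities $S$ and $\vec R$ used in \cite{Mbubbling,Meps}. Applied to this form, the argument above would control $He^\lambda$ and give only $\alpha\le\theta$. The gain comes from the second factor $\bar G$.
\end{remark}

\section{Consequences for the limit surface}\label{limit}

\subsection{Proof of theorem \ref{main}}

\begin{proof}
By lemma \ref{reduction}, $\theta\ge1$ and \eqref{noconc} holds. Replace $\Phi_k$ by $\Phi_k(r\,\cdot)$ for a small fixed $r$, which changes neither $\theta$ nor $\alpha$, and discard finitely many terms. Theorem \ref{estimate} then applies, so $H_\infty^2e^{\lambda_\infty}\in L^4(\D_{1/2})$.

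If $\alpha=0$ there is nothing to prove. Otherwise $\Re(\vec Ee^{-i\alpha\varphi})$ stays away from zero on some interval of angles $\varphi$. On the corresponding sector, \eqref{deftheta} and \eqref{defalpha} give
$$H_\infty^2e^{\lambda_\infty}\ge c\,|z|^{\theta-2\alpha}$$
near $0$, with $c>0$. Integrability of the fourth power requires $4(\theta-2\alpha)>-2$. As $\theta-2\alpha$ is an integer, $\alpha\le\theta/2$. Finally $\theta\ge1$ gives $\alpha<\theta$, that is, $\alpha\le\theta-1$.
\end{proof}

\subsection{Proof of corollary \ref{chen}}

\begin{proof}
Minimal bubbles carry no Willmore energy, and by theorem \ref{quant} neither do the necks. So \eqref{noconc} holds at the branch point, and the preceding argument gives $\alpha\le\theta/2$.

The Chen--Gackstatter torus \cite{CG} has Weierstrass data $(f,\gamma)=(2\wp,\kappa\wp'/\wp)$, where $\wp$ is the Weierstrass function of the square lattice and $\kappa\neq0$ is a constant. At its end $z=0$, the Gauss map $\gamma$ has a simple pole and $e^\lambda=|f|(1+|\gamma|^2)$ is comparable to $|z|^{-4}$. After a rotation of $\R^3$, lemma \ref{ends} applies with $m=3$ and $j=1$. It gives $\alpha=\theta=2$, a contradiction.
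\end{proof}

\section{Proof of theorem \ref{sharp}}\label{examples}

We degenerate a symmetric family of minimal spheres with planar ends. Such spheres go back to R. Bryant \cite{Bryant,Bryant2}, and we follow the construction made in \cite{Mbubbling} for $d=1$.

\begin{proof}
\textbf{Step 1: The surfaces.} Let $m=2d+1$. For $t\ge0$ put $P=z^m-t$ and
$$f=\frac{z^{2d}}{P^2},\qquad \gamma=\frac{d\,z^m+(d+1)t}{z^d}.$$
One checks by differentiation that
$$\int f=-\frac1{mP},\qquad \int f\gamma=-\frac{z^{d+1}}P,\qquad \int f\gamma^2=d^2z-\frac{mtz}P .$$
Since $f$ and $f\gamma^2$ have no common zero, formula \eqref{weierstrass} defines a minimal immersion $\Psi_t$. For $t>0$ these primitives have only simple poles, so $\Psi_t$ has embedded planar ends, located at the roots of $P$ and at $\infty$. For $t=0$ the data are $(z^{-m-1},d\,z^{d+1})$.

Fix a point $q$ outside the image of $\Psi_0$, which is closed. On $\D_\rho$,
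$$|\Psi_t|\ge\frac{1/m-mt\rho}{\rho^m+t}-d^2\rho ,$$
and this exceeds $|q|+1$ if first $\rho$ and then $t$ are small. Outside $\D_\rho$, $\Psi_t-\Psi_0\to0$ uniformly. So $\Psi_t$ avoids $q$ for small $t$, and we may set
$$\Phi_t=\frac{\Psi_t-q}{|\Psi_t-q|^2}.$$
For $t>0$ this extends across the planar ends to a Willmore immersion of $\s^2$ (see \cite{Bryant}). The explicit formulas show that $\Phi_t\to\Phi_0$ smoothly on $\s^2\setminus\{0\}$. By lemma \ref{ends} with $j=d+1$, the map $\Phi_0$ has $\theta=2d$ and $\alpha=d$ at $0$.

\medskip\noindent
\textbf{Step 2: The bubble.} Write $t=\varepsilon^d$. Then $P(\varepsilon\zeta)=-t(1-\varepsilon^{d+1}\zeta^m)$, whence
$$\frac{\Psi_t(\varepsilon\zeta)-\Psi_t(0)}{\varepsilon}\longrightarrow\Big(\frac{\zeta^m}m-(d+1)^2\bar\zeta,\ 2\Re\,\zeta^{d+1}\Big)\quad\text{in }C^\infty_{\mathrm{loc}}(\C).$$
The limit is the Enneper surface of order $d$, with data $(\zeta^{2d},(d+1)\zeta^{-d})$. Since $\Psi_t(0)=(\frac1{mt},0)$ goes to infinity along an axis, the inversion acts at this scale as a reflection followed by a dilation. So hypothesis \ref{h2} holds for $\Phi_t$, with $c_t=\varepsilon/|\Psi_t(0)-q|^2$ and with the mirror image of this Enneper surface as bubble.

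\medskip\noindent
\textbf{Step 3: The neck.} The integral $\int|\Ar|^2\dv$ is conformally invariant, and equals $8\pi\deg\gamma$ on a minimal surface. It is therefore $8\pi(2d+1)$ for $\Phi_t$, $8\pi(d+1)$ for $\Phi_0$, and $8\pi d$ for the bubble. By Gauss--Bonnet, $\int K\dv$ equals $4\pi$ for $\Phi_t$ and $4\pi+2\pi\theta$ for $\Phi_0$. From $H^2=\frac12|\Ar|^2+K$ we get
$$W(\Phi_t)=W(\Phi_0)=8\pi(d+1).$$
By \eqref{basic}, the energy $\int|\nabla\n|^2$ of $\Phi_t$ is then exactly that of $\Phi_0$ plus that of the bubble. None is left for the neck, which is hypothesis \ref{h3}.
\end{proof}

\appendix
\section{Appendix}

\subsection{The Willmore equation in divergence form}\label{appdiv}

Put $T=H_x\Phi_x+H_y\Phi_y$. The Codazzi equations give the classical identity $\Delta\n=-|\nabla\n|^2\n-2T$. With \eqref{basic} we deduce
$$a_x+b_y=\Delta\n+T+2H^2e^{2\lambda}\n=-T-|\Ar|^2e^{2\lambda}\n .$$
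The left-hand side of \eqref{div} is thus
$$(\Delta H)\n+H_x(\n_x-a)+H_y(\n_y-b)-H(a_x+b_y)=\big(\Delta H+|\Ar|^2e^{2\lambda}H\big)\n ,$$
which vanishes by \eqref{willmore}.

\subsection{Inverted minimal ends}

Identify $\R^3$ with $\C\times\R$ through $(x_1-ix_2,x_3)$. The minimal surface with Weierstrass data $(f,\gamma)$ is
\begin{equation}\label{weierstrass}
\Psi=\Big(\int f-\overline{\int f\gamma^2},\ 2\Re\int f\gamma\Big),\qquad e^{\lambda}=|f|(1+|\gamma|^2),\qquad \n=\pm\frac{(2\bar\gamma,\ |\gamma|^2-1)}{1+|\gamma|^2}.
\end{equation}
The following formula for the second residue also appears in the introduction of \cite{MR}.

\begin{lem}\label{ends}
Suppose that $\Psi$ has an end at $0$, where $f\sim cz^{-m-1}$ and $\gamma\sim c'z^j$ with $cc'\ne0$ and $1\le j<m$. Then any inversion of $\Psi$ has $\theta=m-1$ and $\alpha=m-j$ at $0$.
\end{lem}

\begin{proof}
After a translation, the inverted surface is $\Phi=\Psi/|\Psi|^2$. Its conformal factor and mean curvature are given by $e^{\lambda_\Phi}=|\Psi|^{-2}e^{\lambda_\Psi}$ and $|H_\Phi|=2|\langle\n_\Psi,\Psi\rangle|$. The two components of $\Psi$ are
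$$-\frac cm z^{-m}+o(|z|^{-m})\qquad\text{and}\qquad-\frac2{m-j}\Re\big(cc'z^{j-m}\big)+o(|z|^{j-m}).$$
Hence $e^{\lambda_\Phi}$ is comparable to $|z|^{m-1}$, and
$$\pm\langle\n_\Psi,\Psi\rangle=\Big(\frac2{m-j}-\frac2m\Big)\Re\big(cc'z^{j-m}\big)+o(|z|^{j-m}).$$
The coefficient is not zero, so $\alpha=m-j$.
\end{proof}

\end{document}
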